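\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dirr}{D^{\mathrm{irr}}}
\newcommand{\Rmax}{R^{\max}}

\begin{document}

\title{Exact limits on the resolution and reversibility\\ available from a single meter readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quantum measurement, the resolution between two eigenstates of the target observable is bounded by the decoherence between them, and a suitable readout of a coherent meter attains this bound. However, an observable with $d$ eigenstates has $d(d-1)/2$ such pairs, and one readout must serve them all. Here, we determine exactly how much resolution a single readout can guarantee for an arbitrary meter, including mixed and lossy meters. Prescribed fractions of the optimal pairwise resolutions can be achieved for every interaction if and only if they sum to at most one on every spanning tree of the eigenstates. In particular, all pairs can be resolved at $1/(d-1)$ of their optimal values, and this constant is the best possible. The same law governs the simultaneous violation of steering inequalities. For coherent meters, we find the exact conditions for $d\le4$, and show that half of the decoherence of every pair can always be reversed at once, which is optimal for large $d$. Finally, positive overlaps of the meter states, previously proposed as the criterion for attaining all bounds together, are neither necessary nor sufficient. For large $d$, they guarantee exactly the fraction $1-2/\pi$.
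\end{abstract}

\maketitle

\section{Introduction}

The information gained in a quantum measurement is paid for by a loss of coherence in the measured system. For a two-path interferometer, this exchange is well understood. The loss of visibility bounds the available path information \cite{Eng96}, and the way in which the path detector is read decides whether the information is obtained or erased \cite{Scu82,Eng00}. Patekar and Hofmann formulated this idea for an observable with any number of eigenstates \cite{Pat19}. They defined the resolution $R$ of two eigenstates as a squared Hellinger distance and showed that it cannot exceed the decoherence $D$ between them. For a coherent meter, they found that $R$ equals the irreversible part of the decoherence. They also argued that one readout attains $R=D$ for all pairs precisely when the conditional meter states have positive overlaps.

Each pair of eigenstates, taken alone, is covered by established results. Fuchs and Caves found the optimal resolution of two mixed meter states \cite{Fuc95}, and Chen and Zhu recently classified the measurements that achieve it \cite{Che25}. The coherence that can be recovered for one pair is also known \cite{Eng00,Mia14}. The difficulty is that the optimal readouts of different pairs are generally incompatible. For erasure, this already matters in a coherent meter, where complete recovery is always possible for $d\le3$ eigenstates but can fail for $d\ge4$ \cite{Bus05,Zha20}. For resolution, the closest result that we know comes from phase retrieval. The optimal condition numbers of Xia, Xu and Xu \cite{Xia24} imply that one readout can retain the fraction $1-\pi/4$ of the optimal resolution for all pairs of pure states, or $1-2/\pi$ for real states. These results do not cover mixed meters, nor do they give the optimal fractions for a given $d$. For a general meter, reading out a randomly selected pair optimally gives the obvious guarantee of $2/(d(d-1))$.

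In the present paper, we solve the problem of guaranteed resolution for general meters. Suppose that we ask for a fraction $\eta_{ab}$ of the optimal resolution of each pair $\{a,b\}$. We show that this request can be met for every interaction if and only if the fractions sum to at most one on every spanning tree of the eigenstates. The best uniform fraction is therefore exactly $1/(d-1)$. We then return to coherent meters, where the best uniform fraction turns out to be $2/d$ for $d=2,3,4,6$, and where a fixed fraction of the decoherence is always reversible. Together, these results supplement the upper bound of Ref.~\cite{Pat19} with optimal lower bounds that require no assumption about the overlaps.

The argument proceeds in the following order. Sec.~\ref{Sec:inter} describes the interaction and the readout. In Sec.~\ref{Sec:tree}, we derive the spanning tree condition, and in Sec.~\ref{Sec:limit} we show that it cannot be relaxed. Sec.~\ref{Sec:coherent} treats coherent meters, and Sec.~\ref{Sec:irr} determines how much decoherence can be reversed. In Sec.~\ref{Sec:steer}, the results are applied to steering. In Sec.~\ref{Sec:positive}, we correct the criterion of positive overlaps and find the resolution that it does guarantee. Sec.~\ref{Sec:conclude} summarizes the results and the remaining problems.

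\section{Measurement interactions with an arbitrary meter}
\label{Sec:inter}

We consider an interaction that preserves the eigenstates $\ket a$, $a=1,\dots,d$, of the target observable, where $d\ge2$. It has the form $\ket a\ket{\Phi_0}\to\ket a\ket{\Phi(a)}$. The states $\ket{\Phi(a)}$ belong to the meter together with an inaccessible environment, both of arbitrary finite dimension. Everything that a readout can reveal is contained in the meter operators
\begin{equation}
\hat X_{ab}=\Tr_{\rm env}\ket{\Phi(a)}\bra{\Phi(b)},\qquad \hat\rho_a=\hat X_{aa}.
\end{equation}
If conditional unitaries act on a meter in a mixed state $\hat\rho_0$, then $\hat X_{ab}=\hat U_a\hat\rho_0\hat U_b^\dagger$. We call the meter \emph{coherent} if $\hat X_{ab}=\ket{\phi(a)}\bra{\phi(b)}$, which is the case studied in Ref.~\cite{Pat19}.

A readout is a set of positive meter operators $\hat E_m$ that sum to the identity. The outcome probabilities are $P(m|a)=\Tr(\hat E_m\hat\rho_a)$. Before normalization, the outcome $m$ multiplies the density matrix element $\bra a\hat\rho_S\ket b$ of the system by $\Tr(\hat E_m\hat X_{ab})$. The resolution, irreversible decoherence and total decoherence of Ref.~\cite{Pat19} thus become
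\begin{align}
R_{ab}&=\frac12\sum_m\Big(\sqrt{P(m|a)}-\sqrt{P(m|b)}\Big)^2=1-\sum_m\sqrt{P(m|a)P(m|b)},\\
\Dirr_{ab}&=1-\sum_m|\Tr(\hat E_m\hat X_{ab})|,\qquad D_{ab}=1-|\Tr\hat X_{ab}|.
\end{align}
The Cauchy-Schwarz and triangle inequalities give $R_{ab}\le\Dirr_{ab}\le D_{ab}$. They also show that splitting an operator $\hat E_m$ into positive parts can neither lower $R_{ab}$ nor raise $\Dirr_{ab}$. When bounding the performance of all readouts, we may therefore assume $\hat E_m=\ket m\bra m$ with unnormalized vectors $\ket m$. For a coherent meter, such rank one readouts satisfy $\Dirr_{ab}=R_{ab}$. We will also use the fact that, if a readout is selected at random and the selection is recorded, the resolution is the average of the individual resolutions.

For one pair, the maximal resolution is attained by a projective readout and is given by \cite{Fuc95}
\begin{equation}
\Rmax_{ab}=1-\big\|\sqrt{\hat\rho_a}\sqrt{\hat\rho_b}\big\|_1\le D_{ab},
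\end{equation}
where $\|\cdot\|_1$ is the trace norm. Equality holds for coherent meters. We say that fractions $\eta_{ab}\ge0$ are \emph{guaranteed} for a class of interactions if every interaction in the class has one readout with
\begin{equation}
\label{eq:guarantee}
R_{ab}\ge\eta_{ab}\Rmax_{ab}\qquad\text{for all pairs }\{a,b\}.
\end{equation}
The readout may depend on the interaction, but not on the pair.

\section{Simultaneous resolution of all eigenstates}
\label{Sec:tree}

It is convenient to regard the eigenstates as the vertices of a complete graph and the pairs $e=\{a,b\}$ as its edges. A spanning tree $T$ is a set of $d-1$ edges that connects all the vertices. We will show that Eq.~(\ref{eq:guarantee}) can be satisfied whenever
\begin{equation}
\label{eq:tree}
\sum_{e\in T}\eta_e\le1\qquad\text{for every spanning tree }T.
\end{equation}
The underlying observation is that a readout cannot resolve just one pair. If it separates $a$ from $b$, it must separate every other eigenstate from at least one of them. To account for this additional resolution, we use standard tools from the theory of electrical networks \cite{Lyo16}, in a way familiar from graph sparsification \cite{Spi11}. Spanning trees have also appeared in a different bound, on the minimal error of state discrimination \cite{Wei26}.

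Assign a weight $w_e>0$ to each edge. Let $v_e\in\mathbb R^{d-1}$ be the vector with entries $+1$ and $-1$ at the two ends of $e$ and zeros elsewhere, with the entry for vertex $d$ deleted. Define
\begin{equation}
L=\sum_f w_f\,v_fv_f^{T},\qquad r_e=v_e^TL^{-1}v_e .
\end{equation}
The matrix $L$ is positive definite, and $r_e$ is the effective resistance across $e$ in a network with conductances $w_f$. For every real vector $x$, the Cauchy-Schwarz inequality gives
\begin{equation}
(v_e\cdot x)^2\le r_e\,x^TLx=r_e\sum_fw_f\,(v_f\cdot x)^2 .
\end{equation}
We insert $x_a=\sqrt{P(m|a)/2}-\sqrt{P(m|d)/2}$ and sum over $m$. Every readout therefore satisfies
\begin{equation}
\label{eq:dirichlet}
R_e\le r_e\sum_fw_fR_f .
\end{equation}

For each edge $e$, we now fix a readout that attains $\Rmax_e$, and write $R^{(e)}_f$ for its resolution on the edge $f$. The best weighted resolution among these readouts is
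\begin{equation}
\Lambda=\max_e\sum_fw_fR^{(e)}_f .
\end{equation}
Applying Eq.~(\ref{eq:dirichlet}) to the readout for $e$ shows that $\Rmax_e\le r_e\Lambda$. Hence
\begin{equation}
\label{eq:step}
\sum_ew_e\eta_e\Rmax_e\le\Lambda\sum_e\eta_e\,w_er_e .
\end{equation}
The last sum can be evaluated with Kirchhoff's matrix tree theorem, $\det L=\sum_T\prod_{f\in T}w_f$. According to this theorem, $q(T)=\prod_{f\in T}w_f/\det L$ is a probability distribution over spanning trees. Differentiation gives
\begin{equation}
w_er_e=w_e\frac{\partial\ln\det L}{\partial w_e}=\sum_{T\ni e}q(T).
\end{equation}
If Eq.~(\ref{eq:tree}) holds, it follows that
\begin{equation}
\sum_e\eta_e\,w_er_e=\sum_Tq(T)\sum_{e\in T}\eta_e\le1 .
\end{equation}
Eq.~(\ref{eq:step}) then becomes
\begin{equation}
\label{eq:game}
\max_e\sum_fw_f\big(R^{(e)}_f-\eta_f\Rmax_f\big)\ge0 .
\end{equation}
By continuity, this remains true when some weights vanish. We can thus apply the minimax theorem to the finite matrix $R^{(e)}_f-\eta_f\Rmax_f$. It provides a probability distribution $p_e$ such that
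\begin{equation}
\label{eq:mixture}
\sum_ep_eR^{(e)}_f\ge\eta_f\Rmax_f\qquad\text{for every edge }f .
\end{equation}
The left hand side is the resolution obtained by selecting the readout for $e$ with probability $p_e$ and recording the selection. This proves that the fractions in Eq.~(\ref{eq:tree}) are guaranteed for all interactions. The readout itself can be found by solving the linear inequalities (\ref{eq:mixture}).

Since every spanning tree has $d-1$ edges, equal fractions give
\begin{equation}
\label{eq:uniform}
R_{ab}\ge\frac{\Rmax_{ab}}{d-1}\qquad\text{for all pairs.}
\end{equation}
This improves on the guarantee for a randomly selected pair by a factor of $d/2$, however different the individual values of $\Rmax_{ab}$ may be. For example, suppose that the measurement is repeated $n$ times with fresh meters and the same readout. The Bhattacharyya bound limits the error of a maximum likelihood decision on $a$ to
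\begin{equation}
\sum_{b\ne a}(1-R_{ab})^n\le(d-1)\exp\Big(-\frac{n}{d-1}\min_e\Rmax_e\Big).
\end{equation}
A number of repetitions of order $d\ln d/\min_e\Rmax_e$ is therefore sufficient, without adaptive or collective readouts.

\section{Limits set by incompatible readouts}
\label{Sec:limit}

One might expect a joint readout to do better than a random selection among pairwise readouts. We now show that it cannot improve the guarantee. For each spanning tree, we construct an interaction that stores the information about different edges in anticommuting meter observables. Such observables are the standard extreme case of joint measurability \cite{Kun14,Blu18}, and the resulting trade-off resembles the one for Fisher information \cite{Gil00}.

Fix a tree $T$ and label its edges by $j=1,\dots,k$, where $k=d-1$. Removing edge $j$ divides the tree into two parts. Let $s_j(a)=+1$ on one part and $s_j(a)=-1$ on the other. The two ends of edge $j$ then differ in $s_j$ and agree in all other signs. On a meter of $k$ qubits, define the anticommuting observables $\hat\Gamma_j=\hat\sigma_z^{(1)}\cdots\hat\sigma_z^{(j-1)}\hat\sigma_x^{(j)}$. For $0<\epsilon<1/\sqrt k$, we choose
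\begin{equation}
\label{eq:hard}
\hat\rho_0=2^{-k}\Big(1+\epsilon\sum_j\hat\Gamma_j\Big),\qquad
\hat U_a=\prod_{j:\,s_j(a)=-1}\hat\sigma_z^{(j)} .
\end{equation}
Since $(\sum_ju_j\hat\Gamma_j)^2=|u|^2$ for real $u$, the operator $\hat\rho_0$ is a valid state. Conjugation by $\hat\sigma_z^{(j)}$ reverses $\hat\Gamma_j$ and leaves the other $\hat\Gamma_i$ unchanged, so that
\begin{equation}
\hat\rho_a=2^{-k}\Big(1+\epsilon\sum_js_j(a)\hat\Gamma_j\Big).
\end{equation}
A readout of $\hat\Gamma_j$ has probabilities $(1\pm\epsilon s_j(a))/2$. Each edge of the tree therefore has
\begin{equation}
\label{eq:edge}
\Rmax_j\ge1-\sqrt{1-\epsilon^2}\ge\epsilon^2/2 .
\end{equation}

For an arbitrary readout, put $t_m=2^{-k}\Tr\hat E_m$ and $u_{mj}=\Tr(\hat E_m\hat\Gamma_j)/\Tr\hat E_m$. Then $\sum_mt_m=1$. Moreover $|u_m|\le1$, because $|u_m|^2$ is an expectation value of an operator with norm $|u_m|$. The outcome probabilities satisfy
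\begin{equation}
P(m|a)=t_m\Big(1+\epsilon\sum_js_j(a)u_{mj}\Big)\ge t_m(1-\epsilon\sqrt k).
\end{equation}
At the ends $a,b$ of edge $j$, they differ by $2\epsilon t_m|u_{mj}|$. It follows that
\begin{equation}
R_j=\frac12\sum_m\frac{\big(P(m|a)-P(m|b)\big)^2}{\big(\sqrt{P(m|a)}+\sqrt{P(m|b)}\big)^2}
\le\frac{\epsilon^2}{2(1-\epsilon\sqrt k)}\sum_mt_mu_{mj}^2 .
\end{equation}
Summing over the tree and using Eq.~(\ref{eq:edge}), we obtain
\begin{equation}
\sum_{j\in T}\frac{R_j}{\Rmax_j}\le\frac1{1-\epsilon\sqrt k}.
\end{equation}
Fractions that violate Eq.~(\ref{eq:tree}) on $T$ thus cannot be achieved once $\epsilon$ is small enough. Combined with Sec.~\ref{Sec:tree}, this establishes our main result.

\emph{For every $d\ge2$, the fractions $\eta_e$ are guaranteed for all interactions if and only if $\sum_{e\in T}\eta_e\le1$ for every spanning tree $T$. The same condition is necessary and sufficient for the smaller class of commuting conditional unitaries acting on a meter in an arbitrary state. In both classes, the largest uniform fraction is $1/(d-1)$.}

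\section{Coherent meters}
\label{Sec:coherent}

A coherent meter has $\Rmax_{ab}=D_{ab}$ and allows larger fractions. The readout that tests for the state $\ket{\phi(a)}$ succeeds with probability one for $a$, and with probability $|\ip{\phi(a)}{\phi(b)}|^2$ for $b$. It therefore attains $R_{ab}=D_{ab}$ for every $b$, as is known for each individual pair \cite{Fuc95,Che25}. Selecting $a$ with probability $p_a$ and refining the readout to rank one gives
\begin{equation}
\label{eq:star}
\Dirr_{ab}=R_{ab}\ge(p_a+p_b)D_{ab}.
\end{equation}
In particular, the uniform fraction $2/d$ is guaranteed.

Two examples with a single meter qubit limit any further improvement. In both, eigenstates that are not mentioned may be assigned arbitrary qubit states. First, take up to three disjoint pairs, and assign the two eigenstates of a different Pauli operator $\hat\sigma_j$ to each pair. Then $D_j=1$. A rank one readout has $\hat E_m=t_m(1+n_m\cdot\hat\sigma)$ with $|n_m|=1$ and $\sum_mt_m=1$, so that
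\begin{equation}
R_j=\sum_mt_m\Big(1-\sqrt{1-n_{mj}^2}\Big)\le\sum_mt_mn_{mj}^2 .
\end{equation}
Guaranteed fractions must therefore sum to at most one on any set of up to three disjoint pairs.

Second, take three states $\ket{\phi(a)}=\cos\theta\ket0+e^{2\pi ia/3}\sin\theta\ket1$. Each pair has
\begin{equation}
D=1-\sqrt{1-3\sin^2\theta\cos^2\theta}\ge\tfrac32\sin^2\theta\cos^2\theta .
\end{equation}
For any outcome, the three numbers $|\ip m{\phi(a)}|$ lie in an interval of length $\sqrt3\,|\sin\theta\,\ip m1|$. The squared differences of three numbers sum to at most twice the squared length of such an interval. Hence $R_{12}+R_{23}+R_{13}\le3\sin^2\theta$. Letting $\theta\to0$, we find that guaranteed fractions must sum to at most two on every triangle.

For $d\le4$, these conditions are complete. By linear programming duality, the minimum of $\sum_ap_a$ subject to $p_a\ge0$ and $p_a+p_b\ge\eta_{ab}$ equals the maximum of $\sum_ey_e\eta_e$ subject to $y_e\ge0$ and $\sum_{e\ni a}y_e\le1$. The extreme points of the latter set consist of vertex disjoint edges of weight $1$ and odd cycles of weight $1/2$ \cite{Sch03}. On at most four vertices, the nonzero possibilities are one edge, two disjoint edges, or one triangle. The conditions above bound each of these by one, so the required $p_a$ exist.

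\emph{For coherent meters with $d\le4$, the fractions $\eta_{ab}$ are guaranteed if and only if $\eta_{ab}\le p_a+p_b$ for some probability distribution $p_a$. The largest uniform fraction is $2/d$ for $d=2,3,4$ and, by the example of three disjoint pairs, for $d=6$.}

\section{Reversible and irreversible decoherence}
\label{Sec:irr}

For large $d$, a coherent meter is better served by an isotropic readout. Let $\ket z$ have independent standard complex Gaussian components, so that $\ket z\bra z$ averages to the identity. This defines a rank one readout with a continuous outcome. By Carath\'eodory's theorem, applied to $\ket z\bra z$ and the finitely many products $|\ip z{\phi(a)}\ip z{\phi(b)}|$, a readout with finitely many outcomes gives the same resolutions.

The amplitudes $\ip z{\phi(a)}$ and $\ip z{\phi(b)}$ are Gaussian variables whose correlation has modulus $g=1-D_{ab}$. The mean product of their moduli is given by the standard envelope correlation formula \cite{Mid60},
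\begin{equation}
h(g)=\frac\pi4\,{}_2F_1\big(-\tfrac12,-\tfrac12;1;g^2\big)=\frac\pi4\sum_{j\ge0}\left(\frac{(-1/2)_j}{j!}\right)^2g^{2j}.
\end{equation}
The series shows that $h$ is convex with $h(0)=\pi/4$, and Gauss's summation formula gives $h(1)=1$ and $h'(1)=1/2$. The function $F(D)=1-h(1-D)$ is thus concave, and lies between its chord and its tangent at $D=0$. For all pairs at once,
\begin{equation}
\label{eq:gauss}
\Big(1-\frac\pi4\Big)D_{ab}\le R_{ab}=\Dirr_{ab}=F(D_{ab})\le\frac12D_{ab}.
\end{equation}
The lower bound corresponds to the complex condition number of Ref.~\cite{Xia24}. The upper bound shows that at least half of the decoherence of every pair is reversible.

The whole function $F$ is optimal, in both directions. To see this, we use an averaging argument similar to those of Refs.~\cite{Joz94,Xia24}. Fix $0<D\le1$ and two qubit states $\ket\phi,\ket\chi$ with overlap of modulus $1-D$. The Haar average of $|\bra m\hat U\ket\phi\bra m\hat U\ket\chi|$ has the form $c\ip mm$ by unitary invariance. Averaging over a Gaussian $\ket m$ shows that $2c=1-F(D)$. The integrand is Lipschitz continuous in the unit vector $\ket m$, uniformly in $\hat U$. The law of large numbers on a finite net of such vectors therefore gives, for any $\delta>0$, unitaries $\hat U_1,\dots,\hat U_N$ whose average differs from $c\ip mm$ by at most $\delta\ip mm/2$ for all $\ket m$.

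We assign the states $\hat U_j\ket\phi$ and $\hat U_j\ket\chi$ to $N$ disjoint pairs of eigenstates. Every rank one readout has $\sum_m\ip mm=2$, so its mean resolution on these pairs is within $\delta$ of $F(D)$. By refinement, every readout then satisfies
\begin{equation}
\label{eq:sumrule}
\frac1N\sum_jR_j\le F(D)+\delta,\qquad\frac1N\sum_j\Dirr_j\ge F(D)-\delta .
\end{equation}
Taking $D=1$ in the first inequality and $D\to0$ in the second shows that neither constant in Eq.~(\ref{eq:gauss}) can be improved.

\emph{For every coherent meter, one readout achieves $R_{ab}=\Dirr_{ab}=F(D_{ab})$ for all pairs. At no value of $D$ can a higher resolution or a lower irreversible decoherence be guaranteed independently of $d$.}

For general meters, no guarantee of reversibility is independent of $d$. The recoverable coherence $1-\Dirr_e$ of one pair has the maximum $\|\hat X_e\|_1$ \cite{Eng00,Mia14}. It is attained in the eigenbasis of a unitary $\hat W_e$ with $\Tr(\hat W_e\hat X_e)=\|\hat X_e\|_1$. Passer has shown that any $K$ matrix contractions are compressions of commuting normal matrices of norm at most $\sqrt{2K}$ \cite{Pas19}. We apply this to the $K=d(d-1)/2$ unitaries $\hat W_e$. Compressing the joint eigenprojectors gives a readout with $\hat W_e=\sum_mz_{em}\hat E_m$ and $|z_{em}|\le\sqrt{d(d-1)}$. Multiplying by $\hat X_e$ and taking the trace, we obtain
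\begin{equation}
\label{eq:mixederase}
1-\Dirr_{ab}\ge\frac{\|\hat X_{ab}\|_1}{\sqrt{d(d-1)}}\qquad\text{for all pairs.}
\end{equation}

This is optimal to within a factor of three. For the generators $u_a$ of a free group in its regular representation, Haagerup's inequality gives $\|\sum_{a\ne b}\xi_{ab}u_au_b^{-1}\|\le3(\sum_{a\ne b}|\xi_{ab}|^2)^{1/2}$ \cite{Haa79}. The norm of any polynomial in independent Haar unitaries and their adjoints converges almost surely to its free value as the dimension $n$ grows \cite{Col14}. These facts were combined in Ref.~\cite{Col18} in the study of channel entropies. By compactness of the set of phases, they provide unitaries with
\begin{equation}
\Big\|\sum_{a\ne b}\xi_{ab}\hat U_a\hat U_b^\dagger\Big\|\le(3+\delta)\sqrt{d(d-1)}\qquad\text{whenever all }|\xi_{ab}|=1 .
\end{equation}
Let these unitaries act on a maximally mixed meter, so that $\hat X_{ab}=\hat U_a\hat U_b^\dagger/n$ and $\|\hat X_{ab}\|_1=1$. For each outcome, choose $\xi_{ab}$ to cancel the phase of $\Tr(\hat E_m\hat X_{ab})$. Since $\sum_m\Tr\hat E_m=n$, the mean of $1-\Dirr_{ab}$ over the pairs is at most $(3+\delta)/\sqrt{d(d-1)}$ for every readout. Each pair alone is completely reversible, yet only a fraction of order $1/d$ of the coherence can be recovered for all pairs together.

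\section{Steering with two fixed readouts}
\label{Sec:steer}

The choice of readout steers the state of the system \cite{Wis07}. As shown in Ref.~\cite{Pat19}, entanglement between the system and the meter is verified if the resolution of a readout $r$ exceeds the irreversible decoherence of another readout $c$, that is, if
\begin{equation}
V_{ab}=R_{ab}(r)-\Dirr_{ab}(c)>0 .
\end{equation}
Clearly $V_{ab}\le\Rmax_{ab}$. We can now determine how much of this violation is available for all pairs when only two readouts are used.

Suppose that the conditional unitaries commute, as they do for a Hamiltonian $\hat A\otimes\hat B$. In their common eigenbasis, $|\bra m\hat X_{ab}\ket m|=\bra m\hat\rho_0\ket m$. This readout gives $\Dirr_{ab}=0$ for all pairs and for any initial meter state, so the best violation is $V_{ab}=R_{ab}(r)$. The result of Sec.~\ref{Sec:limit} then applies directly. \emph{For commuting conditional unitaries, violations $V_{ab}\ge\eta_{ab}\Rmax_{ab}$ can always be achieved with two fixed readouts if and only if Eq.~(\ref{eq:tree}) holds.} In particular, the same two readouts violate the steering inequality of every pair by at least $\Rmax_{ab}/(d-1)$.

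For a coherent meter with $d=3$, complete erasure is always possible \cite{Bus05}. By Sec.~\ref{Sec:coherent}, the optimal uniform guarantee is then $V_{ab}\ge2D_{ab}/3$. For large $d$, however, coherence alone provides no such guarantee. In the example of Eq.~(\ref{eq:sumrule}), any two readouts satisfy $N^{-1}\sum_jV_j\le2\delta$, although each pair alone allows the full violation $V_j=D$.

\section{Interactions with positive overlaps}
\label{Sec:positive}

It remains to examine the claim in Sec.~VII of Ref.~\cite{Pat19} that real and positive overlaps of the states $\ket{\phi(a)}$ are necessary and sufficient for a readout with $R_{ab}=D_{ab}$ on all pairs. The pairwise relations of that paper do not depend on this claim, which fails in both directions.

For necessity, consider three real unit vectors in a plane at angles of $120^\circ$. Their overlaps are $-1/2$. The cyclic product of the overlaps is negative, so no choice of phases makes them all positive. Nevertheless, the readout $\hat E_m=\frac23(1-\ket{\phi(m)}\bra{\phi(m)})$ has $P(m|a)=1/2$ for $m\ne a$ and $P(a|a)=0$. It gives $R_{ab}=D_{ab}=1/2$ for all three pairs. The reason is that the phases of two amplitudes are constrained only at outcomes where both are nonzero.

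For sufficiency, the obstacle is that a positive semidefinite matrix with nonnegative entries need not be the Gram matrix of nonnegative vectors when $d\ge5$ \cite{Hal63}. This occurs even for the two-part meters proposed in Ref.~\cite{Pat19}. Take $d=5$ and two meter qubits with
\begin{equation}
\ket{\phi(a)}=\exp\Big(-\frac{i\pi a}5\big(\hat\sigma_z^{(1)}-\hat\sigma_z^{(2)}\big)\Big)\ket+\ket+ .
\end{equation}
The overlaps $\cos^2(\pi(a-b)/5)$ are positive, and form a matrix known from the study of matrix factorizations \cite{Faw15}. Horn's inequality states that $(\sum_ay_a)^2\ge4\sum_ay_ay_{a+1}$ for five nonnegative numbers with cyclic indices \cite{Hal63}. Inserting $y_a=\sqrt{P(m|a)}$ and summing over $m$ gives
\begin{equation}
\sum_a\big(R_{a,a+2}-R_{a,a+1}\big)\le\frac52
\end{equation}
for every readout. The corresponding sum of decoherences is $5\sqrt5/4>5/2$, so $R=D$ is impossible.

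We can determine exactly what positivity does guarantee for large $d$. If all overlaps are real, the states have real components in a suitable basis. A readout with real Gaussian vectors then gives
\begin{equation}
\label{eq:real}
R_{ab}=1-\frac2\pi\Big(\sqrt{1-g^2}+g\arcsin g\Big)\ge\Big(1-\frac2\pi\Big)D_{ab},
\end{equation}
where $g=1-D_{ab}$ and the inequality follows from convexity in $g$. This is the real case of Ref.~\cite{Xia24}. We now show that requiring the overlaps to be positive does not improve the constant.

Take $N=n^2$ independent standard Gaussian vectors $\gamma_a\in\mathbb R^n$. The symmetrization and contraction inequalities \cite{Led91} give
\begin{equation}
\mathbb E\sup_{|u|=1}\Big|\frac1N\sum_a|u\cdot\gamma_a|-\sqrt{2/\pi}\Big|\le4\sqrt{n/N}.
\end{equation}
By Gaussian tail bounds and a union bound, $\max_a\big||\gamma_a|/\sqrt n-1\big|$ and $\max_{a\ne b}|\gamma_a\cdot\gamma_b|/n$ tend to zero in probability. For any $0<\delta<1$ and large $n$, we can thus choose real unit vectors $\ket{\psi_a}$ along the $\gamma_a$ such that
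\begin{equation}
\label{eq:spread}
|\ip{\psi_a}{\psi_b}|<\delta\quad(a\ne b),\qquad
\frac1N\sum_a|\ip u{\psi_a}|\ge(1-\delta)\sqrt{\frac2{\pi n}}\,|u|
\end{equation}
for all real $u$. The second inequality extends to complex $u$ by the triangle inequality in $\mathbb R^2$, applied to the moduli of the real and imaginary parts of $\ip u{\psi_a}$.

We add one orthogonal direction $\ket0$ and define the $d=N$ meter states
\begin{equation}
\ket{\phi(a)}=\frac{\ket{\psi_a}+\sqrt\delta\,\ket0}{\sqrt{1+\delta}} .
\end{equation}
Their mutual overlaps lie strictly between $0$ and $2\delta$, so $D_{ab}>1-2\delta$. For any rank one readout, the squared norms of the projections of the $\ket m$ onto $\mathbb C^n$ sum to $n$. Eq.~(\ref{eq:spread}) therefore implies
\begin{equation}
\frac1{N^2}\sum_{a,b}\sum_m|\ip m{\psi_a}\ip m{\psi_b}|=\sum_m\Big(\frac1N\sum_a|\ip m{\psi_a}|\Big)^2\ge\frac2\pi(1-\delta)^2 .
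\end{equation}
The terms with $a=b$ contribute $1/N$. Each $\ket{\phi(a)}$ is within distance $\sqrt\delta$ of $\ket{\psi_a}$, so replacing $\psi$ by $\phi$ changes each sum over $m$ on the left by at most $2\sqrt\delta$. Every readout consequently has a pair with
\begin{equation}
R_{ab}\le1-\frac2\pi(1-\delta)^2+\frac1N+2\sqrt\delta .
\end{equation}
Letting $\delta\to0$ and $n\to\infty$, we conclude that \emph{the largest uniform fraction guaranteed by positive overlaps independently of $d$ is exactly $1-2/\pi\approx0.36$.}

\section{Conclusions}
\label{Sec:conclude}

The decoherence caused by a measurement interaction bounds the resolution of each pair of eigenstates, but the pairs must share one readout. We have found the exact terms on which they can always do so. For arbitrary meters, the guaranteed fractions of the optimal resolutions are those in Eq.~(\ref{eq:tree}), and the optimal uniform fraction is $1/(d-1)$. A recorded random choice among pairwise readouts achieves these fractions, and no other readout can guarantee more. When the conditional unitaries commute, the same condition describes the steering that can be guaranteed with two fixed readouts.

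Coherent meters perform better. Their optimal uniform fraction is $2/d$ for $d=2,3,4,6$, and tends to $1-\pi/4$ for large $d$, or to $1-2/\pi$ if the overlaps are positive. Half of their decoherence can always be reversed for all pairs at once, whereas the coherence guaranteed to be recoverable from a mixed meter falls as $1/d$.

These statements are optimal over classes of interactions, and a particular interaction may allow more. We have not determined the exact fraction for coherent meters at $d=5$ or $d\ge7$, and the constant in Eq.~(\ref{eq:mixederase}) is fixed only to within a factor of three.

\end{document}
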